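# Scaling of densities in weakly coupled lattices of Collet–Eckmann maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lattices of chaotic interval maps with critical points of order $z$, coupled with a small strength $a$. For mixing Collet–Eckmann maps with subexponential recurrence we prove an explicit formula for all finite-dimensional marginals, with an error $O(a^{1/z+\beta})$ in total variation. It holds without noise, uniformly in the lattice size, at all times between $C\log(1/a)$ and $a^{-\beta}$. If the critical orbits are eventually periodic, expectations move by $a^{1/z}$ times a sum of log-periodic functions. In this time window, the law found by Groote and Beck for Chebyshev maps is a special case. Such a law turns out to be exceptional. It fails for almost every logistic map with a mixing invariant density, and the 1-point distribution of the lattice then lies at distance $(\kappa+o(1))\sqrt a\log(1/a)$ from the uncoupled one, with an explicit $\kappa>0$.

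## 1 Introduction

Coupled map lattices [1] are among the simplest models of chaos in space and time. When the local maps are uniformly expanding or hyperbolic, weak coupling is well understood. There is a natural invariant state [2, 3], and in the smooth case it responds linearly to the coupling [4]. The lattices most often simulated, however, are built from maps with critical points, such as the logistic map, and that theory does not cover them.

Groote and Beck [5] studied diffusively coupled Chebyshev maps $T_N$. They described the 1-point density near the ends of the interval as a cascade of displaced spikes. From it they deduced that expectations move by $\sqrt a\,\Phi(\log a)$, where $\Phi$ has period $\log N^2$. Their calculation is perturbative: it assumes that an invariant density exists and that neighbours are nearly independent, and it gives no error bounds. They expected similar behaviour for other maps with critical points.

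The closest rigorous work known to us concerns a single map. Ruelle [6] analysed the spikes of the invariant density of Misiurewicz maps. Baladi, Benedicks and Schnellmann [7] proved upper bounds of order $\sqrt a$, up to logarithms, along suitable sets of Collet–Eckmann parameters, and lower bounds of order $\sqrt a$ at Misiurewicz–Thurston parameters. Baladi and Smania [8] studied fractional susceptibility functions. These results do not treat feedback between sites.

In this paper we derive the leading correction to every finite-dimensional marginal, for general Collet–Eckmann local maps and general $C^1$ couplings. We then show that eventually periodic critical orbits produce log-periodic scaling and that typical critical orbits do not. The method is to compare the lattice with an auxiliary system in which the coupling acts only just after a close passage by a critical point. Most auxiliary orbits are shadowed by true orbits with the same endpoint and almost the same Jacobian. This bounds the true distribution from below by a measure of nearly full mass, so no a priori estimate for the coupled system is needed. Shadowing of most orbits was used in response theory by Dolgopyat [9].

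Our results concern the state reached after relaxation, during a time window of length $a^{-\beta}$. Some upper limit on the time is necessary in this generality. A single perturbed map is one of our lattices, and periodic windows make its long-time averages discontinuous in $a$ [10, 11]. Chebyshev lattices, too, can have stable cycles at arbitrarily small coupling [12]. We do not prove that the coupled system has an invariant density.

Section 2 defines the lattices and states the results. Section 3 contains estimates for the local map. The formula for the marginals is proved in section 4 and the scaling laws in section 5.

## 2 Scaling phenomena

### 2.1 The class of lattices

Let $f$ be a $C^2$ map of a compact interval $I$, with $f(\partial I)\subset\partial I$ and all periodic orbits hyperbolic repelling. Its critical set $\mathcal C$ is finite, nonempty and interior. Off $\mathcal C$ the map is $C^3$ with negative Schwarzian derivative. Near each $c\in\mathcal C$ it equals $f(c)\pm|\varphi_c|^z$, where $\varphi_c$ is a $C^3$ diffeomorphism vanishing at $c$, and $z\ge2$ does not depend on $c$. We write
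$$c_k=f^k(c),\qquad D_k=(f^k)'(c_1),\qquad f(c+u)=c_1+A_c|u|^z(1+O(u)).$$
Let $d(x)$ be the distance from $x$ to $\mathcal C$, so that $|f'|\asymp d^{z-1}$ and $|f''/f'|\le C/d$. Let $P$ be the Perron–Frobenius operator. We assume that there are $\lambda>0$ and a probability density $\rho$ such that:

**(H1)** For every $c$, $\ |D_k|\ge e^{\lambda k}/C$ and $\log d(c_k)=o(k)$.

**(H2)** For every $h$ of bounded variation, $\ \|P^kh-\rho\int h\|_1\le Ce^{-\lambda k}\|h\|_{BV}$.

We put $\mu=\rho\,dx$. Chebyshev maps satisfy these conditions with $z=2$, by the substitution $x=\cos\vartheta$. In the logistic family, (H1) holds for almost every non-regular parameter [13]. When such a map has a mixing invariant density, (H2) is the theorem on exponential mixing [14]; see also [8, §2.2] for this form of it.

The lattice dynamics, on a finite or countable set of sites, is
$$\phi^i_{n+1}=f(\phi^i_n)+a\,g_i(\phi_n).\tag{1}$$
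Each $g_i$ is a $C^1$ function of finitely many coordinates, which range over a fixed neighbourhood of $I$, and $|g_i|+\sum_j|\partial_jg_i|\le K$. At most $K(n+1)^K$ sites can influence a given site within $n$ steps. We assume that for small $a\geq0$ the dynamics keeps all coordinates in $I$. The main example, on $\mathbb Z$ or on a ring of at least three sites, is
$$g_i(\phi)=\tfrac12\big(\tilde f(\phi^{i-1})+\tilde f(\phi^{i+1})\big)-f(\phi^i),\qquad \tilde f=f\ \text{ or }\ \tilde f=\mathrm{id}.\tag{2}$$
The anti-diffusive couplings of [5] are also covered.

The initial values are independent, with a common density $h$ that is either Lipschitz on $I$ or equal to $\rho$. We denote expectations at time $n$ by $\langle\cdot\rangle_{a,n}$, and expectations under the product of the measures $\mu$ by $\langle\cdot\rangle_0$.

### 2.2 The distribution in phase space

Let $\omega$ be a configuration with independent coordinates of law $\mu$, on which $f$ acts coordinatewise. Let $[\omega,x]_i$ be $\omega$ with its $i$-th coordinate replaced by $x$. For a site $i$ and a critical point $c$, define
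$$X_k=\sum_{q=0}^k\frac{g_i([f^q\omega,c_q]_i)}{D_q},\qquad 0\le k\le\infty.\tag{3}$$
This is a random version of Tsujii's transversality sum [15]. Fix a small $u_0>0$. For a bounded measurable function $V$ of the coordinates in a finite set $B$, put
$$\mathcal R_a(V)=\sum_{i\in B}\sum_{c\in\mathcal C}\rho(c)\sum_{k\ge0}\mathbb E\int_{-u_0}^{u_0}\Big\{V_{i,k}\big(c_1+A_c|u|^z+aX_k\big)-V_{i,k}\big(c_1+A_c|u|^z\big)\Big\}\,du,\tag{4}$$
where $V_{i,k}(x)=V([f^{k+1}\omega,f^kx]_i)$. Lemma 3 shows that $c$ is a Lebesgue point of $\rho$, which defines $\rho(c)$.

The arguments in (4) lie in $I$ for small $a$. This is clear if $c_1$ is interior. If $c_1\in\partial I$, then all later $c_q$ lie in $\partial I$, and the invariance of $I$ forces every term of (3) to point inwards.

**Theorem 1.** *There are $C,\beta>0$, depending only on $f$, $h$, $K$ and $|B|$, such that for small $a$ and*
$$C\log(1/a)\le n\le a^{-\beta},\tag{5}$$
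*every bounded measurable $V$ depending on the sites in $B$ satisfies*
$$\big|\langle V\rangle_{a,n}-\langle V\rangle_0-\mathcal R_a(V)\big|\le C\,a^{1/z+\beta}\sup|V|.$$

For $f=T_2$, the coupling (2) and $k\ge1$, the displaced part of the $k$-th term has, to leading order, the 1-point density
$$\frac{1}{4^k\pi\sqrt{2a}}\;\mathbb E\,\big(x/4^k-X_k\big)_+^{-1/2}$$
at the point $1-ax$. This is the $k$-th iterate of the convolution scheme in [5]. Formula (4) also covers the interior of the interval and any finite number of sites.

### 2.3 Scaling in parameter space

Fix the lattice and a site $i$, and let $V$ depend on that site only. The time $n=n(a)$ is arbitrary in the window (5).

**Theorem 2.** *Suppose that every critical orbit ends on a cycle. Let $\Lambda_c$ be the multiplier of the cycle reached by $c$ if that multiplier is positive, and its square otherwise. There is $\beta'>0$ such that, for every Lipschitz $V$,*
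$$\langle V\rangle_{a,n}-\langle V\rangle_0=a^{1/z}\sum_{c\in\mathcal C}\Phi_{c,V}(\log a)+O(a^{1/z+\beta'}),$$
*where $\Phi_{c,V}$ is continuous and has period $\log\Lambda_c$.*

For $T_N$ we have $z=2$ and $\Lambda_c=N^2$, which gives the law of [5]. We do not exclude that $\Phi_{c,V}$ is constant in particular cases.

For the next result define the spike and its mean displacement profile,
$$\sigma_c(v)=\tfrac2z|A_c|^{-1/z}|v|^{1/z-1}\,\mathbf 1_{A_cv>0},\qquad \psi_c(v)=\rho(c)\,\mathbb E\big[\sigma_c(v-X_\infty)-\sigma_c(v)\big].\tag{6}$$
Let $\mu_{a,n}$ be the law of $\phi_n^i$. For signed measures, $\|\cdot\|$ is the total variation norm, which is the $L^1$ norm on densities. The norm $\|\cdot\|_*$ is dual to $\sup|V|+\operatorname{Lip}V$.

**Theorem 3.** *Suppose that $f$ has one critical point, that its orbit is equidistributed with respect to $\mu$, and that $k^{-1}\log|D_k|\to\chi$. If $\psi=\psi_c\neq0$, then:*

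*(i)* $\displaystyle \|\mu_{a,n}-\mu\|=\Big(\frac{\|\psi\|_1}{\chi}+o(1)\Big)\,a^{1/z}\log\frac1a$.

*(ii)* $\|\mu_{a,n}-\mu\|_*=a^{1/z+o(1)}$.

*(iii) For some Lipschitz $V$ there is no expansion $\langle V\rangle_{a,n}-\langle V\rangle_0=a^{1/z}\Phi(\log a)+O(a^{1/z+\beta'})$ with $\beta'>0$ and $\Phi$ continuous and periodic.*

By (i) and the Banach–Steinhaus theorem, $a^{-1/z}(\langle V\rangle_{a,n}-\langle V\rangle_0)$ is unbounded for a residual set of continuous $V$.

**Corollary.** *For Lebesgue almost every parameter at which the logistic map has a mixing invariant density, the conclusions of Theorems 1 and 3 hold for the lattices (2), with $z=2$.*

## 3 Estimates for the local map

We use three published results.

- *Koebe principle* [16]. Let $f^t:W\to U$ be a diffeomorphism of intervals, and let $U'$ be concentric with $U$, of relative length $\xi\le\frac12$. Then $|(f^t)'|$ varies by a factor $1+O(\xi)$ on the preimage of $U'$ in $W$.
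- *Mañé's theorem* [16]. For each $\delta>0$, the derivative along orbit segments that avoid $\{d<\delta\}$ is bounded away from zero.
- Under (H1) there is $\alpha\in(0,1)$ such that, for all $k$ and all Borel sets $E$ [17],
$$|f^{-k}E|\le C|E|^\alpha.\tag{7}$$

Lemmas 1–3 are of a familiar kind, and the first is the binding argument of Benedicks and Carleson [18]. We prove them in the form needed here.

### 3.1 Derivatives

**Lemma 1.** *Let $0<\epsilon<\frac13$ and let $\ell$ be small. Put $J=I\cap[c_1-\ell,c_1+\ell]$, and let $p$ be the least integer with $\ell|D_p|\ge\ell^{3\epsilon}$. For $k\le p$ we have $d\ge\ell^\epsilon$ on $f^kJ$, and $\log|(f^k)'|$ has variation at most $\ell^\epsilon$ on $J$.*

*Proof.* By (H1), $p\le C\log(1/\ell)$ and $d(c_{k+1})\ge2\ell^\epsilon$ for $k\le p$. If the variation bound holds for $k$, then $|f^kJ|\le C\ell^{3\epsilon}$. Hence $d\ge\ell^\epsilon$ on $f^kJ$, and the next iterate adds at most $C\ell^{2\epsilon}$ to the variation. Since $Cp\ell^{2\epsilon}\le\ell^\epsilon$, the induction closes. ∎

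The measure $\mu$ is nonatomic and mixing, so periodic points have measure zero. It follows that $\mu(Z)<1$ for each component $Z$ of $I\setminus\mathcal C$. Otherwise almost every sequence $f^{2k}x$ would be both monotone and recurrent, hence constant.

If an interval $J$ contains no critical point of $f^k$, then $f^{k-1}J$ lies in one such $Z$. Applying (H2) to $\mathbf 1_J$ gives $(1-\mu(Z))|J|\le Ce^{-\lambda k}$, so
$$|J|\le Ce^{-\lambda k}.\tag{8}$$

Now let $\delta$ be small, let $U=(c-\sqrt\delta,c+\sqrt\delta)$, and let $W$ be a component of $f^{-t}U$. One of the following holds.

**(A)** The map $f^t:W\to U$ is a diffeomorphism. By Koebe, on the preimage $W'$ of $(c-\delta,c+\delta)$ the quantity $|(f^t)'|$ is at least $\sqrt\delta/C$ and varies by a factor $1+O(\sqrt\delta)$.

**(B)** We have $f^{t-l}W\subset\{d\le Ce^{-\lambda l}\}$ for some $l$ with $l(\delta)\le l\le t$. Here $l(\delta)/\log(1/\delta)\to\infty$ as $\delta\to0$.

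To see this, let $W_l$ be the component of $f^{-l}U$ containing $f^{t-l}W$. If none of $W_1,\dots,W_t$ meets $\mathcal C$, then (A) holds, because $f(\partial I)\subset\partial I$. Otherwise take the least $l\geq1$ for which $W_l$ meets $\mathcal C$. Then $W_l$ contains at most $|\mathcal C|$ critical points of $f^l$, so $|W_l|\le Ce^{-\lambda l}$ by (8). Moreover a critical orbit enters $U$ at time $l$, and (H1) gives the lower bound on $l$.

**Lemma 2.** *For all $x$ and $k\ge1$, $\ |(f^k)'(x)|\ge C^{-1}\min_{j<k}d(f^jx)^{z-1}$.*

*Proof.* We may assume that the minimum is positive. Fix a small $\delta$ and cut the orbit into alternating pieces. A free piece, possibly empty, lasts until the next visit to $\{d<\delta\}$. A visit with $d=u$ starts a bound piece of length $p+1$, where $p$ comes from Lemma 1 with $\ell=Cu^z$ and $\epsilon=1/(12z)$.

A complete bound piece has derivative at least $u^{z-1}|D_p|/C\ge\delta^{-3/4}/C$. For a complete free piece, (B) is impossible because $Ce^{-\lambda l(\delta)}<\delta$. Its derivative is therefore at least $\sqrt\delta/C$. For small $\delta$, each complete pair contributes a factor at least 1.

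An incomplete last piece contributes at least a positive constant if it is free, by Mañé's theorem. It contributes at least $u^{z-1}/C$ if it is bound. ∎

### 3.2 The density at a critical point

**Lemma 3.** *Let $h$ be a Lipschitz density and $\rho_t=P^th$. There are uniformly bounded numbers $b_t(c)$ such that, for all $t$ and all small $\delta$,*
$$\int_{-\delta}^{\delta}|\rho_t(c+u)-b_t(c)|\,du\le C\delta^{3/2}.\tag{9}$$
*They converge exponentially to a number $\rho(c)$, and (9) also holds for $\rho$ and $\rho(c)$.*

*Proof.* Put $m_t(\delta)=|f^{-t}(c-\delta,c+\delta)|$. By (7), the components of type (B) have total length at most $C\sum_{l\ge l(\delta)}e^{-\alpha\lambda l}\le C\delta^2$.

For a component of type (A) we have $|W'|\le C\sqrt\delta$. On $W'$, the function $h/|(f^t)'|$ therefore differs from a constant by $O(\sqrt\delta)/|(f^t)'|$. Summing over components gives a constant $b(t,\delta)$ with
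$$\int_{-\delta}^\delta|\rho_t(c+u)-b(t,\delta)|\,du\le C\sqrt\delta\,m_t(\delta)+C\delta^2.\tag{10}$$
Applied to constant $h$, this yields
$$\frac{m_t(\delta/2)}{\delta/2}\le(1+C\sqrt\delta)\,\frac{m_t(\delta)}\delta+C\delta.$$
Iterating gives $m_t(\delta)\le C\delta$, so the right side of (10) is $O(\delta^{3/2})$. Hence $|b(t,\delta)-b(t,\delta/2)|\le C\sqrt\delta$, and letting $\delta\to0$ gives (9).

Finally, (9) and (H2) give $|b_t-b_{t'}|\le C(\sqrt\delta+e^{-\lambda t}/\delta)$ for $t'\ge t$. Take $\delta\asymp e^{-\lambda t/2}$, and then let $t\to\infty$ in (9). ∎

### 3.3 A single passage by a critical point

From now on $L=\log(1/a)$, $H=\max(2,\sup|f'|)$, and
$$m=\Big\lceil\frac{L}{10\log H}\Big\rceil,\qquad r_0=a^{1/z-\gamma},\qquad r_1=a^{1/z+\gamma}.$$
The letter $\theta$ stands for positive exponents that may decrease from line to line but do not depend on $\gamma$. The constant $\gamma>0$ is chosen small compared with all of them, and then $a$ is taken small.

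Let $G_0,G_1,\dots$ have $C^1$ norm at most $K$, and suppose that $f+aG_q$ maps $I$ into itself. Define
$$Y_0=c+u,\qquad Y_{q+1}=f(Y_q)+a\,\mathbf 1_{q<m}\,G_q(Y_q),\qquad X_k=\sum_{q=0}^k\frac{G_q(c_q)}{D_q}.$$

**Lemma 4.** *Let $r_0\le r\le4r_0$ and $|u|<r$. The following hold uniformly in $k\ge0$ and in the $G_q$.*

*(a) The images of Lebesgue measure on $(-r,r)$ under $u\mapsto Y_{k+1}$ and under $u\mapsto f^k(c_1+A_c|u|^z+aX_k)$ differ by at most $Cr_1$ in total variation.*

*(b) The set of $u$ with $d(Y_{k+1})\le2r$ has measure at most $Cr_1$.*

*(c) Suppose that $d(Y_q)>2r$ for $1\le q\le k$. Then $\prod_{q=s}^k|f'(Y_q)|\ge r^{z-1}/C$ for $1\le s\le k$. For $s=1$ the product is at least $1/C$, and it is at least $a^{-\theta}$ if $k\ge m$.*

*Proof.* (a) For $1\le q\le m$ we have $|Y_q-c_q|\le CH^qr^z\le a^{4/5}$. The same bound holds for $|f^{q-1}w-c_q|$ whenever $|w-c_1|\le Cr^z$. By (H1), $|f'(c_q)|\ge a^{1/10}$ in this range. Hence any product of one-step derivatives along these orbits, with or without the terms $aG_q'$, equals the corresponding product along the critical orbit up to a factor $1+O(a^{1/2})$.

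Put $\zeta_k=(Y_{k+1}-c_{k+1})/D_k$. For $1\le k<m$, Taylor's formula gives
$$\zeta_0=A_c|u|^z+aG_0(c)+O(r^{z+1}),\qquad \zeta_k-\zeta_{k-1}=\frac{aG_k(c_k)+O(a^{8/5})}{D_k}.$$
For $k<m$ we invert $f^k$ near $c_1$, on one side only if $c_1\in\partial I$. This gives a point $w_k=c_1+\zeta_k(1+O(a^{1/2}))$ of $I$ with $f^k(w_k)=Y_{k+1}$. For $k\ge m$ the same identity holds with $w_k=w_{m-1}$, and $|X_k-X_{m-1}|\le Ce^{-\lambda m}$. Thus for all $k$,
$$w_k(u)=c_1+A_c|u|^z+aX_k+O(a^{1+\theta}).$$
For $r_1\le|u|<r$, the comparison of derivatives gives
$$w_k'(u)=\big(f'(c+u)+O(a)\big)\big(1+O(a^{1/2})\big)=zA_c\operatorname{sgn}(u)|u|^{z-1}\big(1+O(a^\theta)\big).$$
On this range define $v(u)$, with the sign of $u$, by $w_k(u)=c_1+A_c|v|^z+aX_k$. Both $v/u$ and $dv/du$ equal $1+O(a^{\theta-z\gamma})$. The two measures therefore differ by at most $C(r_1+ra^{\theta-z\gamma})\le Cr_1$.

(b) Apply Lemma 1 with $\ell=Cr^z$ and $\epsilon=\alpha/(20z)$. The set $E=\{w\in J:d(f^kw)\le2r\}$ is empty for $k\le p$. For $k>p$, (7) gives
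$$|E|\le C|D_p|^{-1}r^\alpha\le C\ell^{1-3\epsilon}r^\alpha\le\ell a^\theta.$$
The preimage of $E$ under $u\mapsto c_1+A_c|u|^z+aX_k$ has measure at most $C|E|^{1/z}\le Cra^{\theta/z}\le Cr_1$. Now use (a).

(c) The unperturbed orbit $f^{q-1}(w_{m-1})$ coincides with $Y_q$ for $q\ge m$. Products of derivatives along the two orbits agree within a factor 2, so Lemma 2 gives the first claim.

Let $s=1$. If $k\le p$, the product is at least $|D_k|/C\ge e^{\lambda k}/C$. If $k>p$, Lemmas 1 and 2 bound it below by $|D_p|r^{z-1}/C\ge\ell^{3\epsilon}/(Cr)\ge a^{-\theta}$. ∎

## 4 Calculation of the marginal distributions

Let $h$ be Lipschitz for now. Keep only the sites that can influence $B$ within $n$ steps, and set $g_j=0$ at those whose inputs are not all kept. This does not change the coordinates in $B$ at time $n$. We are left with $M\le|B|K(n+1)^K$ sites. For $\beta$ small enough,
$$Q:=nM\le a^{-\gamma/6}.$$

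### 4.1 An auxiliary dynamics

Put $\delta=C_1n\,a\,r_0^{1-z}$, with $C_1$ a large constant. Since $z\geq2$ we have $ar_0^{1-z}\le r_1$. Hence $\delta\le C_1nr_1$ and $\delta/r_0\to0$.

Let $\hat y_t=f^t\phi_0$ be the uncoupled orbit. By Lemma 3 and averaging over $r$, we can fix $r\in[r_0,2r_0]$ such that
$$\sum_j\sum_{t<n}\mathbb P\big(r\le d(\hat y^j_t)<r+3\delta\big)\le CQ\delta.\tag{11}$$
A *passage* is a pair $(i,\tau)$ with $\tau<n$ and $d(\hat y_\tau^i)<r$. If there are passages, select the earliest one, breaking ties by a fixed order of the sites. Put $\iota^j_t=1$ if $j=i$ and $\tau\le t<\tau+m$ for the selected passage, and $\iota^j_t=0$ otherwise. The auxiliary orbit is
$$y_0=\phi_0,\qquad y^j_{t+1}=f(y^j_t)+a\,\iota^j_t\,g_j(y_t).$$

**Proposition 5.** *The laws of $\phi_n$ and $y_n$ differ by at most $CQ^3r_1$ in total variation.*

Call an auxiliary orbit *good* in either of the following cases, where only times $t<n$ are considered.

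- **(I)** We have $d(y^j_t)\ge r+3\delta$ for all $(j,t)$.
- **(II)** The selected passage has $d(y^i_\tau)\ge r_1$, and $d(y^j_t)>2r$ for all other $(j,t)$.

We claim that
$$\mathbb P(\text{not good})\le CQ^2r_1.\tag{12}$$
Orbits without a passage that violate (I) are covered by (11). Passages with $d<r_1$ have total probability at most $CQr_1$, by Lemma 3. There remain at most $Q^2$ pairs consisting of a passage and a second approach within $2r$. Each pair has probability $O(r_1)$:

- If the sites differ, independence gives $Cr^2$.
- If the second approach comes later at the same site, condition on the other sites. Then (9) and Lemma 4(b) give $C(r^{3/2}+r_1)$.
- If it comes earlier at the same site, use the same argument with $G_q=0$ and radius $2r$.

This proves (12).

### 4.2 Backward shadowing

Fix a good orbit and put $\Delta=\max\big(r,\min_{j,\,t<n}d(\hat y^j_t)\big)$. Thus $\Delta$ is the least distance to $\mathcal C$ in case (I), and $\Delta=r$ in case (II). Let
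$$\pi^j_{s,t}=\prod_{l=s}^t|f'(y^j_l)|,\qquad \kappa^j_t=\begin{cases}1&\text{if }\iota^j_t=0,\\ \delta&\text{if }\iota^j_t=1.\end{cases}$$
For all $j$ and $s\le t<n$,
$$\kappa^j_t/\pi^j_{s,t}\le C\Delta^{-z}\min\big(\Delta,d(y^j_s)\big).\tag{13}$$
If the segment does not contain the passage, this follows from Lemma 2 or from the first part of Lemma 4(c).

Suppose that it does contain the passage. Then $\pi^i_{s,\tau}\ge r_1^{z-1}/C$ by Lemma 2. Also $\kappa^i_t/\pi^i_{\tau+1,t}\le Ca^\theta$ by Lemma 4(c): for $t\ge\tau+m$ the denominator is large, and for $t<\tau+m$ the numerator is $\delta$. The left side of (13) is thus at most $Ca^\theta r_1^{1-z}\le r^{-z}r_1$, which proves (13).

**Existence of a shadow.** Extend $f$ to a $C^2$ map on a neighbourhood of $I$. Consider arrays $e=(e^j_s)$ with $e_n=0$ that lie in the box
$$|e^j_s|\le2Ka\sum_{t=s}^{n-1}\kappa^j_t/\pi^j_{s,t}.$$
By (13), and for $C_1$ large enough, they satisfy
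$$|e^j_s|\le\delta,\qquad |e^j_s|/d(y^j_s)\le Cna\Delta^{-z}\le Cna^{z\gamma}.\tag{14}$$
Put $F^j_l=\int_0^1f'(y^j_l+\xi e^j_l)\,d\xi$, and define
$$\tilde e^j_s=-a\sum_{t=s}^{n-1}\frac{g_j(y_t+e_t)-\iota^j_t\,g_j(y_t)}{F^j_s\cdots F^j_t}.$$
Each numerator is at most $K\kappa^j_t$ in modulus. Since $n^2a^{z\gamma}\to0$, (14) shows that each denominator is at least $\pi^j_{s,t}/2$ in modulus. So the continuous map $e\mapsto\tilde e$ preserves the box, and Brouwer's theorem gives a fixed point. It satisfies
$$e^j_{s+1}=F^j_se^j_s+a\big(g_j(y_s+e_s)-\iota^j_sg_j(y_s)\big).$$
This says that $x_s=y_s+e_s$ obeys (1). Moreover $x_n=y_n$.

**Different good orbits have different shadows.** Two good orbits with the same shadow have the same endpoint and are $2\delta$-close at all times. The margins in (I) and (II) then force them to have the same $\iota$. By (14), on the segment joining two corresponding coordinates we have $d\ge r_1/2$, and hence $|f'|>aK$. Going backwards in time, the orbits therefore coincide at each step, first at the sites with $\iota=0$ and then at the remaining site.

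**Jacobians.** Take the one-step Jacobian matrix of either dynamics, at $x_s$ or at $y_s$, with $\iota$ held fixed. Divide its $j$-th row by $f'(y^j_s)$. The result differs from the identity by $O(na\Delta^{-z})$ in the row-sum norm. This follows from (14) and from $d(y^j_s)^{1-z}\le C\Delta^{-z}$. The two $n$-step Jacobian determinants therefore agree within a factor $e^{\eta}$, where $\eta=CQna\Delta^{-z}$. By Lemma 3,
$$\mathbb E\,\eta\le CQna\cdot Qr^{1-z}\le CQ^3r_1.\tag{15}$$

*Proof of Proposition 5.* Extend $h$ by zero and put $h_-(y)=\inf_{|e|\le\delta}h(y+e)$, so that $\int h_-\ge1-C\delta$. Let $\nu$ be the image under $y_0\mapsto y_n$ of the measure
$$\mathbf 1_{\rm good}\;e^{-\eta}\prod_jh_-(y^j_0)\,dy_0.$$
The law of $y_n$ dominates $\nu$. By the change of variables formula, the density of $\nu$ at a point $w$ is a sum over the good orbits ending at $w$. Each term is at most
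$$\prod_jh(x^j_0)\Big/\big|\det(\partial x_n/\partial x_0)\big|,$$
evaluated at a shadow of that orbit. The shadows start at distinct regular preimages of $w$ under the true dynamics, and those starting outside $I^M$ have weight zero. Hence the law of $\phi_n$ dominates $\nu$ as well.

By (12) and (15), the mass of $\nu$ is at least $1-CQ^2r_1-CM\delta-CQ^3r_1$. Two probability measures that dominate $\nu$ differ by at most twice the missing mass. ∎

### 4.3 Summing over passages

Let $s_c$ be the density of the image of Lebesgue measure on $(-u_0,u_0)$ under $u\mapsto c_1+A_c|u|^z$. It is the spike $\sigma_c(\cdot-c_1)$, cut off at a fixed distance from its tip. For any translate supported in $I$,
$$\big\|P^k\big(s_c(\cdot-aX)-s_c\big)\big\|_1\le Ce^{-\lambda k/z}.\tag{16}$$
To see this, remove the part of each spike within $\xi$ of its tip. This costs $C\xi^{1/z}$ and leaves two functions with equal integrals and variation at most $C\xi^{1/z-1}$. Apply (H2) with $\xi=e^{-\lambda k}$. In particular, the series (4) converges.

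*Proof of Theorem 1.* Let $|V|\le1$. By Proposition 5 it suffices to compute $\mathbb EV(y_n)$. By (H2), $\mathbb EV(\hat y_n)=\langle V\rangle_0+O(a)$ if the constant in (5) is large.

Let $y^{(i,\tau)}$ be the orbit in which the coupling acts at site $i$ only, for $m$ steps starting at time $\tau$. Then
$$\mathbb EV(y_n)-\mathbb EV(\hat y_n)=\sum_{i\in B}\sum_{\tau<n}\mathbb E\Big[\mathbf 1_{d(\hat y^i_\tau)<r}\big(V(y^{(i,\tau)}_n)-V(\hat y_n)\big)\Big]+O(Q^2r_1).$$
The error comes from pairs of passages, which were estimated in the proof of (12).

In the term $(i,\tau)$, put $k=n-1-\tau$ and condition on the state $\omega$ of the other sites at time $\tau$. Site $i$ then evolves as in Lemma 4, with $G_q=g_i([f^q\omega,\cdot\,]_i)$ for $y^{(i,\tau)}$ and $G_q=0$ for $\hat y$. We make three replacements, each at a cost $O(r_1)$.

1. Replace $\rho_\tau(c+u)$ by $b_\tau(c)$, using (9).
2. Apply Lemma 4(a) to both orbits.
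3. Extend the integral from $|u|<r$ to $|u|<u_0$. The added part of the spike has variation $O(r^{1-z})$, so translating it by $O(a)$ costs $O(ar^{1-z})$.

The result is the $k$-th term of (4), with $b_\tau(c)$ in place of $\rho(c)$ and with $\omega$ distributed according to $\rho_\tau$.

For $k\ge n/2$, both versions of the terms sum to $O(a)$, by (16). For $k<n/2$ we have $\tau\geq n/2-1$, so by (H2) and Lemma 3 we may substitute $\rho$ and $\rho(c)$ at a total cost $O(a)$. The overall error is $O(Q^3r_1)=O(a^{1/z+\gamma/2})$.

Finally let $h=\rho$. Start instead from a Lipschitz density $CL$ steps earlier, with the coupling switched off during those steps. By (H2) this changes the initial law by $O(a)$. The argument above applies to this time-dependent coupling, since Lemma 4 and Proposition 5 use only the bounds on $g$. The additional terms have $k\ge n$ and are covered by (16). ∎

## 5 Proof of the scaling laws in $a$

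### 5.1 The scaling profile

For a single site, $\mathcal R_a(V)=\int VR_a$, where
$$R_a=\sum_c\sum_{k\ge0}P^k\nu_{c,k},\qquad \nu_{c,k}=\rho(c)\,\mathbb E\big[s_c(\cdot-aX_k)-s_c\big].$$
For $\psi\in L^1(\mathbb R)$ and $\xi\ne0$, write $\psi^{x_0,\xi}(x)=|\xi|^{-1}\psi((x-x_0)/\xi)$. We have $\|\sigma_c(\cdot-t)-\sigma_c\|_1=C|t|^{1/z}$ and $|X_k-X_\infty|\le Ce^{-\lambda k}$. The part of $\sigma_c$ that is cut off in $s_c$ has bounded variation. By homogeneity of $\sigma_c$ it follows that
$$\big\|a^{-1/z}\nu_{c,k}-\psi_c^{\,c_1,a}\big\|_1\le C\big(e^{-\lambda k/z}+a^{1-1/z}\big).\tag{17}$$

The profile $\psi=\psi_c$ has integral zero and decays like $|v|^{1/z-2}$. Its $L^1$ modulus of continuity is $O(|t|^{1/z})$. For large $\Gamma$, cut it off at $\Gamma/2$, mollify it at scale $1/\Gamma$, and correct the integral by a multiple of a fixed bump function. This gives a function $\psi_\Gamma$ supported in $[-\Gamma,\Gamma]$, with
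$$\int\psi_\Gamma=0,\qquad \operatorname{Lip}\psi_\Gamma+\|\psi_\Gamma\|_{BV}\le C\Gamma^2,\qquad\|\psi-\psi_\Gamma\|_1\le C\Gamma^{-1/z}.\tag{18}$$

### 5.2 Eventually periodic critical orbits

*Proof of Theorem 2.* Fix $c$ and write $\Lambda=\Lambda_c$. Choose $l$ and $q$ with $f^q(c_{l+1})=c_{l+1}$ and $(f^q)'(c_{l+1})=\Lambda$. Near $c_1$ there is a $C^2$ diffeomorphism $\varphi$ with $f^l\circ\varphi=f^{l+q}$, $\varphi(c_1)=c_1$ and $\varphi'(c_1)=\Lambda$. Consider
$$\Theta(a)=a^{-1/z}\sum_{k\geq0}\int_I(V\circ f^k)\,\nu_{c,k}.$$
By (16), $\Theta$ is continuous, and the terms with $k\ge CL$ sum to $O(a)$. Since $V$ is Lipschitz, the $k$-th term is also $O(a^{1-1/z}H^k)$. So the terms with $k\le m+q$ sum to $O(a^{2/5})$.

In the remaining terms replace $a^{-1/z}\nu_{c,k}$ by $\psi_\Gamma^{c_1,a}$, with $\Gamma=a^{-1/10}$. By (17) and (18) this costs $O(a^\theta)$ per term. Do the same in $\Theta(a/\Lambda)$, with the same $\Gamma$.

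For $k\ge l$ we have $f^{k+q}=f^k\circ\varphi$ near $c_1$. On $|v|\le\Gamma$, the substitution $\varphi(c_1+av/\Lambda)=c_1+a\tilde v$ satisfies $\tilde v=v+O(a\Gamma^2)$ and $d\tilde v/dv=1+O(a\Gamma)$. Therefore
$$\int_I(V\circ f^{k+q})\,\psi_\Gamma^{c_1,a/\Lambda}=\int_I(V\circ f^k)\,\psi_\Gamma^{c_1,a}+O(a\Gamma^5).$$
Summing over the $O(L)$ values of $k$ gives $|\Theta(a/\Lambda)-\Theta(a)|\le Ca^\theta$. Hence $\Theta(a\Lambda^{-j})$ converges locally uniformly as $j\to\infty$. The limit $\Phi_{c,V}(\log a)$ is continuous, has period $\log\Lambda$, and differs from $\Theta(a)$ by $O(a^\theta)$. Sum over $c$ and apply Theorem 1. ∎

### 5.3 Typical critical orbits

Assume the hypotheses of Theorem 3. Then $c_1$ is interior. Put $k_a=\lfloor L/\chi\rfloor$ and $\psi_k=\psi^{c_{k+1},aD_k}$. We first show that
$$\Big\|a^{-1/z}R_a-\sum_{k\le k_a}\psi_k\Big\|_1=o(L).\tag{19}$$

Fix a small $\epsilon>0$ and put $\Gamma=a^{-\epsilon}$. By (16)–(18), $a^{-1/z}R_a$ differs from $\sum_{k\le CL}P^k\psi_\Gamma^{c_1,a}$ by $O(1)$ in $L^1$. Apply Lemma 1 with $\ell=a\Gamma$. It gives $p=(1-3\epsilon)(1-\epsilon)k_a+o(L)$.

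For $k\le p$, the derivative of $f^k$ on $J$ is $D_k(1+o(1))$, uniformly in $k$. Approximating $\psi$ by a continuous function of compact support shows that $\|P^k\psi_\Gamma^{c_1,a}-\psi_k\|_1=o(1)$, again uniformly.

The function $P^p\psi_\Gamma^{c_1,a}$ has integral zero, and its variation is at most $C\Gamma^2/(a|D_p|)\le Ca^{-6\epsilon}$. By (H2), the terms with $k>p$ have total norm at most
$$C\sum_{j\ge1}\min\big(1,a^{-6\epsilon}e^{-\lambda j}\big)\le C\epsilon L.$$
The functions $\psi_k$ with $p<k\le k_a$ also have total norm $O(\epsilon L)$. As $\epsilon$ is arbitrary, (19) follows.

Next we show that the terms in (19) hardly cancel.

**Lemma 6.** *For any $\psi\in L^1(\mathbb R)$, and uniformly over sets $\mathcal K\subset\{0,\dots,k_a\}$,*
$$\Big\|\sum_{k\in\mathcal K}\psi_k\Big\|_1=|\mathcal K|\,\|\psi\|_1+o(L).$$

*Proof.* By approximation we may assume that $\psi$ is bounded and has compact support. We may also assume that $\mathcal K\subset[0,(1-\epsilon)k_a]$ for a fixed $\epsilon>0$. Then $\psi_k$ is supported in an interval $J_k$ centred at $c_{k+1}$, of length $Ca|D_k|$.

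Suppose that $j<k$ and that $J_j$ meets $J_k$. Then $|c_{j+1}-c_{k+1}|\le a^{\epsilon/2}$. The two orbits stay $a^{\epsilon/4}$-close for $T=\lfloor\epsilon L/(4\log H)\rfloor$ steps, and by (H1) they remain at distance $a^{o(1)}$ from $c$. With $S_l=\log|D_l|$, it follows that
$$S_{k+t}-S_{j+t}=S_k-S_j+o(1)\qquad(0\le t<T).$$
Average over $t$, and use that $S_l=\chi l+o(L)$ uniformly for $l\le CL$. This gives
$$S_k-S_j+o(1)=\frac1T\sum_{l=j}^{k-1}(S_{l+T}-S_l)=(k-j)(\chi+o(1)).$$
Hence $\int_{J_j}|\psi_k|\le C|D_j/D_k|\le Ce^{-\chi(k-j)/2}$.

For each fixed $q$, only $o(L)$ indices $k$ have $J_k\cap J_{k-q}\neq\emptyset$. Indeed, the critical orbit is equidistributed and the closed set $\{f^qx=x\}$ has $\mu$-measure zero. Together with the exponential bound this yields
$$\sum_{k\in\mathcal K}\sum_{j<k}\int_{J_j}|\psi_k|=o(L).$$
So, up to a total error $o(L)$, the functions $\psi_k$ are carried by the disjoint sets $J_k\setminus\bigcup_{j<k}J_j$. ∎

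*Proof of Theorem 3.* Part (i) follows from Theorem 1, (19) and Lemma 6. It also gives the upper bound in (ii).

For the lower bound, let $\psi$ be any nonzero $L^1$ function of integral zero. Suppose that $U_a$ is supported in $I$ and that $\|U_a-\sum_{k\le k_a}\psi_k\|_1=o(L)$. We claim that for each $\epsilon\in(0,1)$ and all small $a$,
$$\|U_a\|_*\ge a^{\epsilon}.\tag{20}$$
Convolve with a smooth probability kernel $\zeta$ of width $a^\epsilon$. If $a|D_k|/a^\epsilon\to0$, then $\|\psi_k*\zeta\|_1\to0$, since $\int\psi=0$. If $a|D_k|/a^\epsilon\to\infty$, then $\|\psi_k*\zeta-\psi_k\|_1\to0$. Apart from $o(L)$ indices, the first case occurs for $k<(1-\epsilon)k_a$ and the second for larger $k$. By Lemma 6,
$$\epsilon k_a\|\psi\|_1+o(L)=\|U_a*\zeta\|_1\le Ca^{-\epsilon}\|U_a\|_*.$$
This proves (20). Taking $U_a=a^{-1/z}R_a$ and using Theorem 1 proves (ii).

For (iii), first fix $\Lambda>1$ and take
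$$U_a=(a/\Lambda)^{-1/z}R_{a/\Lambda}-a^{-1/z}R_a.$$
By (19) it has the required form, with the profile $\psi^{0,1/\Lambda}-\psi$. This profile is nonzero, because no nonzero integrable density is invariant under a dilation. So (20) holds.

If $V$ has an expansion as in (iii) with period $\log\Lambda$, then $\int VU_a=O(a^{1/q})$ for some integer $q$. By (20) and the Banach–Steinhaus theorem, such $V$ form a meagre set of Lipschitz functions.

Now suppose that every Lipschitz $V$ had an expansion, with some periodic function $\Phi_V$. By what we have just shown, some $\Phi_{V_0}$ is nonconstant. Let $T_0$ be its least period. An almost periodic function that tends to zero at $-\infty$ vanishes, so $\Phi_{V+V_0}=\Phi_V+\Phi_{V_0}$. A sum of two nonconstant continuous periodic functions is periodic only if their periods are commensurable. Hence every $\Phi_V$ has a period in $T_0\mathbb N$. The space of Lipschitz functions would then be a countable union of meagre sets, which is impossible. ∎

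### 5.4 The logistic lattice

*Proof of the Corollary.* Conditions (H1) and (H2) were discussed in section 2.1. Avila and Moreira [19] proved that, for almost every non-regular parameter, the critical orbit is equidistributed with respect to $\mu$ and $k^{-1}\log|D_k|$ converges to the Lyapunov exponent of $\mu$. It remains to check that $\psi\neq0$.

The support of $\mu$ contains a neighbourhood of $c$, and $\rho$ is bounded away from zero on it [20]. Thus $\rho(c)>0$. If $\psi$ vanished, taking Laplace transforms in (6) would give $X_\infty=0$ almost surely. For the coupling (2), however,
$$X_\infty=\tfrac12\big(W(\xi_-)+W(\xi_+)\big)+\text{const},\qquad W(x)=\sum_{q\ge0}\frac{f^q(x)}{D_q},$$
where $\xi_\pm=\tilde f(\omega^{i\pm1})$ are independent with law $\mu$. The function $W$ is continuous, and the symmetry of $f$ gives $W(c+u)-W(c-u)=2u$. So $W$ is not constant on the support of $\mu$, and $X_\infty$ has positive variance. ∎

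## Conclusion

In the time window (5), the leading effect of weak coupling on a lattice of Collet–Eckmann maps comes from single passages by a critical point. Each passage displaces a spike of the density by the random amount $aX_k$, and the uncoupled dynamics carries the displacement along the critical orbit. The order of the critical point sets the exponent $1/z$, and the critical orbit governs the modulation. An eventually periodic orbit gives the log-periodic scaling first seen for Chebyshev maps. A typical orbit gives no such law with a power-law remainder, and the distance in total variation is of exact order $a^{1/z}\log(1/a)$. Whether formula (4) remains valid as $n\to\infty$ on an infinite lattice is left open.
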